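# Normalization of Arbitrary Temporal Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Lichtenstein, Pnueli, and Zuck, every formula of LTL is equivalent to a Boolean combination of properties $\mathbf{GF}\alpha$, where $\alpha$ speaks only about the past. Esparza, Rubio, and Sickert explained this collapse by splitting the set of words into finitely many *contexts*. We determine exactly which temporal logics have such a normalization theorem, allowing modalities with completely arbitrary semantics. A logic is normalizable iff each of its modalities has finitely many contexts, and iff one fixed test formula per modality is normalizable. In that case a single exponential number of Rabin pairs suffices. We also prove two gap theorems. A temporal logic with clocks whose modalities are safety or guarantee properties either stays within the Borel class $\boldsymbol\Delta^0_3$ or exceeds every finite Borel level. A first-order logic with arbitrary numerical predicates is either normalizable, or undecidable and exceeds every finite Borel level.

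## 1 Introduction

The operators of Linear Temporal Logic (LTL) can be nested at will, and one would expect each new layer to produce a new kind of property. Lichtenstein, Pnueli, and Zuck [18] showed that it does not. Every formula defines a *reactivity* property, the top class of the safety-progress hierarchy of Manna and Pnueli [20]. Chang, Manna, and Pnueli derived a version without past operators [6]. This Normalization Theorem is the reason why a few proof rules cover all of LTL. It is also a precondition for translating a logic into deterministic Rabin automata, since these recognize only reactivity properties, even with infinitely many states.

Esparza, Rubio, and Sickert [9] gave a direct proof with single exponential blow-up. Their *contextual normalization* divides the words into finitely many contexts. Within a context, a formula becomes simple once a *stabilization index* has been passed. This explains why LTL can be normalized, but not which other logics can, nor whether there could be other reasons for it. As far as we know, only sufficient conditions and individual counterexamples were available.

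- Logics with $\omega$-regular modalities, such as Wolper's [29], are normalizable by the theorems of McNaughton [21] and Landweber [17].
- Regularity is not necessary. Weak MSO with the unbounding quantifier defines only reactivity properties [2]. Bojańczyk and Toruńczyk [3] give a framework of deterministic automata for such extensions.
- A counter can destroy the collapse. Context-free $\omega$-languages occur at every finite Borel level [10], and stack unboundedness is complete for a class of the third level [4].
- Descriptive set theory studies the functions that preserve Borel classes under preimages. Jayne and Rogers [14] and Semmes [25] characterize those preserving $\boldsymbol\Sigma^0_2$ and $\boldsymbol\Sigma^0_3$. Building on Solecki's dichotomy [27, 23], Motto Ros [22] shows that a function of finite Borel level preserves some $\boldsymbol\Sigma^0_n$ iff it decomposes into countably many continuous functions.

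The last group of results is closest to ours, but it concerns preimages of *all* sets of a class. A temporal logic has access to very few of these sets, because an LTL formula reads the output of a modality with finite memory.

This paper has three main results. In the first two, a modality is any function from sequences of truth values to sequences of truth values. No regularity, computability, or measurability is assumed.

1. **A characterization of the normalizable logics** (Theorem 4.10). An extension of LTL is normalizable iff each modality has a finite basis of contexts, in a sense that abstracts from [9]. So contextual normalization is a complete method. It suffices to check one formula per modality, in which the modality is applied only to atomic propositions. Consequently there is a largest normalizable temporal logic.
2. **A gap theorem** (Theorem 5.5 and Corollary 5.6). If modalities can be evaluated along a clock, then nesting them raises their Borel class by at most one level, or else beyond all finite levels.
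3. **A dichotomy for first-order logic** (Theorem 6.4). We characterize the sets of numerical predicates for which first-order logic is normalizable. All other sets give undecidable logics that exceed every finite Borel level. In particular, every decidable first-order logic of this kind is normalizable.

The first two results use the same device. Auxiliary propositions carry *guesses* about the output of a modality, and LTL checks which guesses are correct. We choose the guesses by an adaptation of Kumabe–Slaman forcing [26], a technique for proving join theorems in the style of Posner and Robinson [24]. Kihara [16] used such theorems to decompose Borel functions, and Lutz [19] related them to Solecki's dichotomy. What is new here is that one LTL formula suffices for the forcing argument, and that its normal form yields *finitely* many contexts.

Our notion of normal form is the semantic one of [20], where a past property is any language of finite words. We make no claim about the length of formulas defining these past properties, or about algorithms for finding them.

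Section 2 introduces the logics, and Section 3 recalls the hierarchy. Sections 4, 5, and 6 prove the three results. Section 7 concludes.

## 2 Preliminaries

Let $\mathbb B=\{0,1\}$. For an infinite word $w$ we write $w[i]$ for its $i$-th letter, $w_{ij}$ for $w[i]\cdots w[j-1]$, and $w_i$ for the suffix starting at $i$. We identify a tuple of words with a word over the product alphabet.

**Definition 2.1.** A *modality* of arity $k$ is a function $O\colon(\mathbb B^k)^\omega\to\mathbb B^\omega$. For a set $\mathcal M$ of modalities, the formulas of $\mathrm{LTL}[\mathcal M]$ are
$$\varphi::=\mathbf{tt}\mid a\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathbf X\varphi\mid\varphi\,\mathbf U\,\varphi\mid O(\varphi,\dots,\varphi),$$
where $O\in\mathcal M$ and $a$ ranges over an infinite supply of atomic propositions. A formula with propositions in a finite set $Ap$ denotes a map $[\![\varphi]\!]\colon(2^{Ap})^\omega\to\mathbb B^\omega$, which gives its truth value at each position. The LTL operators have their usual meaning, and
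$$[\![O(\varphi_1,\dots,\varphi_k)]\!](w)=O\big([\![\varphi_1]\!](w),\dots,[\![\varphi_k]\!](w)\big).$$
We write $w\models\varphi$ if $[\![\varphi]\!](w)[0]=1$, and $\mathcal L(\varphi)$ for the set of these words.

**Example 2.2.** Every language $L\subseteq(\mathbb B^k)^\omega$ gives a future modality $O_L$, with $O_L(x)[i]=1$ iff $x_i\in L$. Past operators are modalities too. A non-regular example is $\mathbf{More}(\varphi,\psi)$. It holds at $i$ if some interval starting at $i$ contains more positions satisfying $\varphi$ than positions satisfying $\psi$.

## 3 The Safety-Progress Hierarchy

A set of words is a *recurrence* property if, for some language $K$ of finite words, it consists of the words with infinitely many prefixes in $K$. The complements of recurrence properties are the *persistence* properties. Finite Boolean combinations of these are the *reactivity* properties.

In the product topology, the safety, guarantee, recurrence, and persistence properties are exactly the closed, open, $G_\delta$, and $F_\sigma$ sets [17, 20]. Accordingly, in any metrizable space we call a finite Boolean combination of $F_\sigma$ sets a *reactivity set*.

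**Definition 3.1.** A logic is *normalizable* if all its formulas define reactivity properties.

The Borel classes $\boldsymbol\Sigma^0_n$, $\boldsymbol\Pi^0_n$, and $\boldsymbol\Delta^0_n=\boldsymbol\Sigma^0_n\cap\boldsymbol\Pi^0_n$ continue the hierarchy, and they are strictly increasing in $n$ [15]. We have $\boldsymbol\Sigma^0_2=F_\sigma$, and reactivity sets belong to $\boldsymbol\Delta^0_3$. A logic is *unbounded* if no $\boldsymbol\Sigma^0_n$ with finite $n$ contains all the properties it defines.

All spaces below are metrizable, and countable sets carry the discrete topology. We often use that the projection of a closed set along a compact factor is closed. For a set $P$ of pairs, $P_x=\{z:(x,z)\in P\}$.

A *level function* on a space $\mathcal X$ is a map $\rho\colon\mathcal X\to\{1,\dots,r\}$ such that $\{x:\rho(x)\le d\}$ is $F_\sigma$ for every $d$. Its *levels* $\rho^{-1}(d)$ are reactivity sets. The converse is a form of Hausdorff's difference hierarchy.

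**Lemma 3.2.** For finitely many reactivity sets there is a level function such that each of them is a union of levels.

*Proof.* Let the sets be Boolean combinations of the $F_\sigma$ sets $A_1,\dots,A_s$. List the subsets of $\{1,\dots,s\}$ as $S_1,\dots,S_r$, supersets before subsets. Let $\rho(x)$ be the index of $\{j:x\in A_j\}$. Then $\{\rho\le d\}=\bigcup_{i\le d}\bigcap_{j\in S_i}A_j$. ∎

## 4 A Characterization of the Normalizable Logics

Section 4.1 shows that logics whose modalities have finitely many contexts are normalizable. Section 4.2 introduces the test formula. Sections 4.3–4.6 extract contexts from a normal form of the test formula.

### 4.1 Contextual maps

Consider a monitor that must output the truth value of $a\,\mathbf U\,b$ at every position. In the context $\mathbf{GF}b$ it can wait for the next $b$, so every value is determined by a finite prefix. In the context $\mathbf{FG}\neg b$ it also needs an index $n$ after which $b$ never holds. The words for which a given $n$ is correct form a closed set. We keep only these features.

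**Definition 4.1.** A map $f\colon\mathcal X\to\mathcal X'$ is *stable* on $Y\subseteq\mathcal X$ if $Y$ is covered by closed sets $C_0,C_1,\dots$ such that every restriction $f|_{Y\cap C_n}$ is continuous. A *basis of size $r$* for $f$ is a level function $\rho\colon\mathcal X\to\{1,\dots,r\}$ such that $f$ is stable on each level. These levels are the *contexts*. The map is *contextual* if it has a basis.

Continuous maps have a basis of size 1. This covers the Boolean connectives, $\mathbf X$, and all past modalities. The operator $\mathbf U$ has a basis of size 2. By Lemma 3.2, a map is contextual as soon as it is stable on each member of a finite cover by reactivity sets.

**Lemma 4.2.**

1. If $f$ is stable on $Y$ and $A$ is $F_\sigma$, then $Y\cap f^{-1}(A)=Y\cap A'$ for some $F_\sigma$ set $A'$. Hence preimages of reactivity sets under contextual maps are reactivity sets.
2. If $f$ and $g$ have bases of sizes $r$ and $r'$, then $g\circ f$ and $x\mapsto(f(x),g(x))$, when defined, have bases of size $rr'$.
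3. Let $(R_i)_{i\in I}$ be a nonempty countable family of closed subsets of $\mathcal X$. There is a contextual map $\iota\colon\mathcal X\to I$ such that $x\in R_{\iota(x)}$ for all $x\in\bigcup_iR_i$.

*Proof.* (1) By continuity, $Y\cap C_n\cap f^{-1}(A)=Y\cap C_n\cap A_n$ for an $F_\sigma$ set $A_n$. Take $A'=\bigcup_n(C_n\cap A_n)$. Applying this to each context shows that $f^{-1}(A)$ is a reactivity set. Preimages commute with Boolean operations.

(2) Let $\rho,\rho'$ be the bases. For $g\circ f$, order the pairs $(\rho(x),\rho'(f(x)))$ lexicographically. By (1), the points whose pair is at most $(d,d')$ form a set $\{\rho\le d-1\}\cup(\{\rho\le d\}\cap A')$ with $A'$ in $F_\sigma$. So we have a level function.

Let $Y,Y'$ be contexts of $f,g$, with closed sets $C_n,C'_{n'}$. By continuity, $Y\cap C_n\cap f^{-1}(C'_{n'})=Y\cap D_{n,n'}$ for a closed set $D_{n,n'}$. These closed sets cover the level $Y\cap f^{-1}(Y')$, and $g\circ f$ is continuous on their intersections with it.

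For pairing, observe that a basis of $f$ is also a basis of $x\mapsto(f(x),x)$, and compose with $(y,x)\mapsto(y,g(x))$.

(3) Enumerate $I$. Let $\iota(x)$ be the first $i$ with $x\in R_i$, and a fixed index if there is none. Take $\bigcup_iR_i$ and its complement as contexts. The map $\iota$ is constant on the complement and on each of the $F_\sigma$ sets $R_i\setminus\bigcup_{j<i}R_j$. ∎

A *Rabin pair* is the intersection of a persistence property and a recurrence property.

**Proposition 4.3.** Let $\varphi$ have $n$ distinct subformulas, and let all its operators have bases of size at most $c$. Then $\mathcal L(\varphi)$ is a union of at most $c^n$ Rabin pairs.

*Proof.* List the subformulas $\psi_1,\dots,\psi_n$ from the bottom up. The map $w\mapsto(w,[\![\psi_1]\!](w),\dots,[\![\psi_n]\!](w))$ is a composition of $n$ maps, each of which appends one component and has a basis of size at most $c$. So $[\![\varphi]\!]$ has a basis $\rho$ of size at most $c^n$. By Lemma 4.2(1), the part of $\mathcal L(\varphi)$ at level $d$ is $(A'\cap\{\rho\le d\})\setminus\{\rho\le d-1\}$ with $A'$ in $F_\sigma$. This is a Rabin pair. ∎

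For LTL we have $c=2$, which recovers the bound of $2^n$ Rabin pairs of [9].

### 4.2 The test formula

Fix a modality $O$ of arity $k$, and let $\mathcal X=(\mathbb B^k)^\omega$. We apply $O$ to propositions $a_1,\dots,a_k$ and use five further propositions. The propositions $b$ and $e$ mark the beginning and the end of a guess. Within a guess, $p$ and $q$ claim that the modality is true and false, respectively. Finally, $m$ marks some of the guesses.

**Definition 4.4.** Let $o=O(a_1,\dots,a_k)$ and
$$\begin{aligned}
\mathit{ok}&=(p\to o)\wedge(q\to\neg o),\\
\mathit{hit}&=b\wedge\big(\mathit{ok}\ \mathbf U\ (\mathit{ok}\wedge e)\big),\\
\mathit{test}_O&=\mathbf{FG}\neg\mathit{hit}\ \wedge\ \mathbf G\big((\mathit{hit}\wedge\neg m)\to\mathbf{XF}\,\mathit{hit}\big).
\end{aligned}$$

For use in Section 5, we allow any finite set $\Lambda$ of fresh propositions in place of $\{m\}$. Let $\Gamma=2^{\{b,e,p,q\}\cup\Lambda}$.

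A *guess* is a nonempty finite word over $\Gamma$ in which $b$ occurs exactly in the first letter and $e$ exactly in the last. Its *label* is the set of propositions of $\Lambda$ in its first letter, and it is *marked* if the label contains $m$. A *script* is a finite or infinite concatenation of guesses and blanks $\emptyset$. A guess in a script *matches* $z\in\mathbb B^\omega$ if $z[t]=1$ at all its positions $t$ carrying $p$, and $z[t]=0$ at all its positions carrying $q$.

Let $x\in\mathcal X$ and let $g$ be an infinite script. In the word $(x,g)$, the formula $\mathit{hit}$ holds exactly at the first positions of the guesses that match $O(x)$. Therefore:

> $(x,g)\models\mathit{test}_O$ iff finitely many guesses of $g$ match $O(x)$, and the last of them, if there is one, is marked.

Let $\sigma$ be a finite script and $Z\in(\mathbb B^\omega)^s$ a tuple, possibly empty. A *$Z$-extension* of $\sigma$ is obtained by appending finitely many (possibly zero) blanks and guesses that match no component of $Z$. For a closed set $C\subseteq\mathcal X\times\Gamma^\omega$, define
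$$P(\sigma,s,C)=\{(x,Z)\in\mathcal X\times(\mathbb B^\omega)^s:(x,\sigma'\emptyset^\omega)\in C\text{ for all }Z\text{-extensions }\sigma'\text{ of }\sigma\}.$$
Intuitively, the promise never to guess a component of $Z$ again forces the word into $C$.

**Lemma 4.5.**

1. $P(\sigma,s,C)$ is closed. Membership in it does not depend on the first $|\sigma|$ bits of the components of $Z$.
2. If $(x,Z)\in P(\sigma,s,C)$ and $g$ has arbitrarily long prefixes that are $Z$-extensions of $\sigma$, then $(x,g)\in C$.
3. If $(x,Z)\notin P(\sigma,s,C)$, then there is a $Z$-extension $\sigma'\ne\sigma$ such that $(x,g)\notin C$ for all $g$ with prefix $\sigma'$.

*Proof.* For fixed $\sigma'$, whether $\sigma'$ is a $Z$-extension of $\sigma$ depends on finitely many bits of $Z$, all at positions $\ge|\sigma|$. This gives (1). Part (2) holds because $C$ is closed. For (3), take a $Z$-extension $\sigma''$ with $(x,\sigma''\emptyset^\omega)\notin C$. The complement of $C$ is open, so it suffices to append enough blanks. ∎

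> **Convention.** In Sections 4.3–4.5 we take $\Lambda=\{m\}$ and assume that $T=\mathcal L(\mathit{test}_O)$ is a reactivity property. We fix a level function $\rho\colon\mathcal X\times\Gamma^\omega\to\{1,\dots,r\}$ such that $T$ is a union of levels.

### 4.3 Extracting contexts I: Trapping the output in a tuple

For $0\le d\le r$, write $\{\rho\le d\}=\bigcup_{\ell\in\mathbb N}C_{d,\ell}$ with closed sets $C_{d,\ell}$. We take $C_{0,\ell}$ to be empty and $C_{r,\ell}$ to be the whole space. Define
$$X_d=\{x\in\mathcal X: P(\sigma,r-d,C_{d,\ell})_x\neq\emptyset\text{ for some }\sigma,\ell\}.$$
So $x\in X_d$ if $r-d$ promises suffice to force the level down to at most $d$. We have $X_0=\emptyset$ and $X_r=\mathcal X$. Hence every $x$ lies in $X_d\setminus X_{d-1}$ for some $d\ge1$. At this $d$, one of the promises must concern the true output.

**Lemma 4.6.** Let $d\ge1$, $x\notin X_{d-1}$, and $(x,Z)\in P(\sigma,r-d,C_{d,\ell})$. Then some component of $Z$ agrees with $O(x)$ at all positions $\ge|\sigma|$.

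*Proof.* Let $y=O(x)$, and suppose that every component differs from $y$ at a position $\ge|\sigma|$. Append to $\sigma$ a guess $\beta$ that spells out $y$ on an interval containing all these differences. It matches $y$ and no component of $Z$. Mark $\beta$ iff level $d$ is disjoint from $T$. Then $\sigma_0=\sigma\beta$ is a $Z$-extension of $\sigma$.

The tuple $Z'=(Z,y)$ has length $r-(d-1)$. Since $x\notin X_{d-1}$, Lemma 4.5(3) applies to $Z'$, any finite script, and any $C_{d-1,i}$. So we can successively choose proper $Z'$-extensions $\sigma_{i+1}$ of $\sigma_i$ such that $(x,g)\notin C_{d-1,i}$ for all $g$ with prefix $\sigma_{i+1}$.

Let $g$ be the limit of the $\sigma_i$. By construction $\rho(x,g)>d-1$. All $\sigma_i$ are $Z$-extensions of $\sigma$, so $(x,g)\in C_{d,\ell}$ by Lemma 4.5(2). Thus $\rho(x,g)=d$.

The last guess of $g$ that matches $y$ is $\beta$. Hence $(x,g)\in T$ iff $\beta$ is marked, that is, iff level $d$ is disjoint from $T$. This is impossible, because level $d$ contains $(x,g)$ and is either contained in $T$ or disjoint from it. ∎

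### 4.4 Extracting contexts II: The tail of the output

We now know a set of tuples that all contain the tail of $O(x)$, but we do not know in which component. The next lemma turns this into finitely many candidates. Its branching argument is in the spirit of the nonspeedup theorem [1], and the candidates resemble a team of learners [13].

**Lemma 4.7.** Let $\mathcal Y$ be a space and let $P\subseteq\mathcal Y\times(\mathbb B^\omega)^s$ be closed. There is a finite set $H$ of contextual maps $\mathcal Y\to\mathbb B^\omega$ with the following property. If $P_x\ne\emptyset$ and $y$ is a component of every tuple of $P_x$, then $y=h(x)$ for some $h\in H$.

*Proof.* By induction on $s$. For $s=0$ the premise never holds. Let $s\ge1$.

Let $R_{n,c}$ be the closed set of those $x$ for which some tuple of $P_x$ has bit $c$ at position $n$ of its last component. Put $R_n=R_{n,0}\cap R_{n,1}$, and let $\iota\colon\mathcal Y\to\mathbb N$ be given by Lemma 4.2(3) for the sets $R_n$.

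Consider the reactivity set $Y=\{x:P_x\neq\emptyset\}\setminus\bigcup_nR_n$. For $x\in Y$, all tuples of $P_x$ have the same last component $h_0(x)$. For every $n$, the closed sets $R_{n,0}$ and $R_{n,1}$ partition $Y$, so $h_0$ is continuous on $Y$. Setting $h_0=0^\omega$ outside $Y$ gives a contextual map.

For $c\in\mathbb B$, the set
$$P^c=\{((x,n),z_1,\dots,z_{s-1}):(x,z_1,\dots,z_s)\in P\text{ for some }z_s\text{ with }z_s[n]=c\}$$
is closed. Let $H^c$ be given by the induction hypothesis for the space $\mathcal Y\times\mathbb N$. Let $H$ consist of $h_0$ and the maps $x\mapsto h(x,\iota(x))$ for $h\in H^0\cup H^1$.

Suppose that $x,y$ satisfy the premise, and let $n=\iota(x)$. If $x\in Y$ and $y=h_0(x)$, we are done. If $x\in Y$ and $y\ne h_0(x)$, put $c=h_0(x)[n]$. If $x\notin Y$, then $x\in R_n$, and we put $c=1-y[n]$. In the last two cases $P_x$ contains tuples with $z_s[n]=c$, and none of them has $z_s=y$. So $P^c_{(x,n)}$ is nonempty and all its tuples contain $y$. The induction hypothesis applies. ∎

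**Proposition 4.8.** There are finitely many pairs of contextual maps $N\colon\mathcal X\to\mathbb N$ and $h\colon\mathcal X\to\mathbb B^\omega$ such that, for every $x$, one of the pairs satisfies $O(x)[t]=h(x)[t]$ for all $t\ge N(x)$.

*Proof.* It suffices to treat $x\in X_d\setminus X_{d-1}$ for a fixed $d\geq 1$. Let $I$ be the countable set of pairs $(\sigma,\ell)$. Let $P$ consist of all $((x,\sigma,\ell),Z)$ such that $(x,Z)\in P(\sigma,r-d,C_{d,\ell})$ and every component of $Z$ begins with $|\sigma|$ zeros. This set is closed. Let $H$ be given by Lemma 4.7 for $\mathcal Y=\mathcal X\times I$.

By Lemmas 4.2(3) and 4.5(1), there is a contextual map $\iota(x)=(\sigma(x),\ell(x))$ such that $P_{(x,\iota(x))}\ne\emptyset$ for all $x\in X_d$. Put $N(x)=|\sigma(x)|$.

Let $x\in X_d\setminus X_{d-1}$, and let $y$ be $O(x)$ with its first $N(x)$ bits set to zero. By Lemma 4.6, $y$ is a component of every tuple of $P_{(x,\iota(x))}$. Hence $y=h(x,\iota(x))$ for some $h\in H$. ∎

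### 4.5 Extracting contexts III: The prefix of the output

It remains to determine the first $N(x)$ bits. A case distinction on each bit does not work, because $N(x)$ is unbounded. Instead we show that the bits cannot vary independently.

**Proposition 4.9.** The map $\pi\colon\mathcal X\times\mathbb N\to\mathbb B^*$ given by $\pi(x,N)=O(x)[0]\cdots O(x)[N-1]$ is contextual.

*Proof.* Fix $N$. Let $S$ be the finite set of scripts of length $N$ whose guesses all have length one. Say that $\sigma\in S$ *accepts* $u\in\mathbb B^N$ if its last guess matching $u$, if there is one, is marked. Then $(x,\sigma\emptyset^\omega)\in T$ iff $\sigma$ accepts $\pi(x,N)$. Any two distinct words are separated by a script with a single unmarked guess.

For $x\in\mathcal X$, let $v(x)=(\rho(x,\sigma\emptyset^\omega))_{\sigma\in S}$. Let $V$ be the finite set of these vectors, ordered componentwise. A vector $v=v(x)$ determines the verdicts of all scripts, and so it determines the word $u_v=\pi(x,N)$.

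A *chain* of length $j$ is a sequence $v_0\ge v_1\ge\dots\ge v_j$ in $V$ with $u_{v_i}\ne u_{v_{i+1}}$ for all $i<j$. Along a chain every coordinate is non-increasing. So the verdict of each script changes at most $r-1$ times.

*Claim.* Every chain has length less than $r\cdot4^{r+1}$.

Suppose that the set $U_0$ of words occurring in a chain has at least $2^{r+1}$ elements. For $i=0,\dots,r$, let $t_i$ be the last position at which two words of $U_i$ differ, and split $U_i$ according to the bit at $t_i$. Let $U_{i+1}$ be a part of at least half the size, and pick $u_i$ from the other part. Then $t_0>t_1>\dots>t_r$.

Consider the script that guesses the bit $u_i[t_i]$ at position $t_i$, for each $i$. The guess at $t_i$ matches $u_i$. For $j<i$ the guess at $t_j$ does not match $u_i$, because $u_i\in U_{j+1}$. So the last guess matching $u_i$ is the one at $t_i$. By choosing the marks we can therefore prescribe arbitrary verdicts on $u_0,\dots,u_r$. Let the verdicts alternate in the order in which these words first occur in the chain. This gives at least $r$ changes, a contradiction.

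So a chain contains fewer than $2^{r+1}$ distinct words. Any two of them are separated by a script, and so at most $r-1$ steps of the chain lead from one of the two to the other. This proves the claim.

Let the *height* of $v\in V$ be the greatest length of a chain starting at $v$. If $v\ge v'$, then the height of $v$ is at least that of $v'$, and it is strictly larger if $u_v\ne u_{v'}$. The set $D_{N,v}=\{x:v(x)\le v\}\times\{N\}$ is $F_\sigma$, being a finite intersection of $F_\sigma$ sets.

Now let $N$ vary, and define $\rho'(x,N)$ as one plus the height of $v(x)$. By the claim, $\rho'$ has finitely many values. The set $\{\rho'\le j+1\}$ is the union of the sets $D_{N,v}$ with $v$ of height at most $j$. So $\rho'$ is a level function. Its level $j+1$ is covered by the countably many $F_\sigma$ sets $D_{N,v}$ with $v$ of height exactly $j$. On the intersection of that level with such a set, $\pi$ has the constant value $u_v$. Hence $\rho'$ is a basis of $\pi$. ∎

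### 4.6 Extracting contexts IV: The Characterization Theorem

**Theorem 4.10 (Characterization Theorem).** For every set $\mathcal M$ of modalities, the following are equivalent:

1. $\mathrm{LTL}[\mathcal M]$ is normalizable.
2. For every $O\in\mathcal M$, the formula $\mathit{test}_O$ defines a reactivity property.
3. Every $O\in\mathcal M$ is contextual.

If these conditions hold and $\mathcal M$ is finite, then there is a constant $c$ such that every formula with $n$ distinct subformulas defines a union of at most $c^n$ Rabin pairs.

*Proof.* (1) implies (2) by definition. Proposition 4.3 shows that (3) implies (1) and the bound.

Assume (2), and let $O\in\mathcal M$. For each pair $(N,h)$ of Proposition 4.8, let $h'(x)$ be $h(x)$ with its first $N(x)$ bits replaced by $\pi(x,N(x))$. By Proposition 4.9 and Lemma 4.2(2), $h'$ is contextual. The finitely many sets $Y_{h'}=\{x:O(x)=h'(x)\}$ cover $\mathcal X$.

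For $z\in\mathbb B^\omega$, let $\gamma(z)$ be the script that has, at every position $t$, an unmarked guess of length one for the bit $1-z[t]$. The map $\gamma$ is continuous. A script without marks passes the test iff none of its guesses matches. So
$$(x,\gamma(z))\in T\iff z=O(x).\tag{1}$$
Thus $Y_{h'}$ is the preimage of $T$ under the contextual map $x\mapsto(x,\gamma(h'(x)))$, and hence a reactivity set. The intersections of the sets $Y_{h'}$ with the contexts of $h'$ form a finite cover of $\mathcal X$ by reactivity sets, and $O$ is stable on each of them. ∎

The definition of normalizability involves all nestings of different modalities, whereas conditions (2) and (3) examine one modality at a time.

**Corollary 4.11.** If $\mathrm{LTL}[\mathcal M_1]$ and $\mathrm{LTL}[\mathcal M_2]$ are normalizable, then so is $\mathrm{LTL}[\mathcal M_1\cup\mathcal M_2]$. The logic of all contextual modalities is normalizable and contains every normalizable logic $\mathrm{LTL}[\mathcal M]$.

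This largest logic contains all past modalities. So each of its formulas is equivalent to a formula $\bigvee_i(\mathbf{FG}\alpha_i\wedge\mathbf{GF}\beta_i)$ of the same logic, with past formulas $\alpha_i,\beta_i$.

**Example 4.12.** Let $L$ be a reactivity property with finitely many residuals $u^{-1}L$. This includes all $\omega$-regular languages, and non-regular ones such as "the gaps between occurrences of $a$ are unbounded". Then $O_L$ is contextual, by the classical merging argument (see [28]).

Say that positions $i,j$ *merge* in $x$ if $x_{in}^{-1}L=x_{jn}^{-1}L$ for some $n\ge i,j$. This equivalence relation has at most as many classes as $L$ has residuals, and merging positions get the same truth value. For $s$ given positions, the condition that no two of them merge is closed. So the words with exactly $s$ classes form a reactivity set, and Lemma 4.2(3) selects representatives $\iota(x)\in\mathbb N^s$ for them. Refine this set by the contexts of $\iota$ and by the $s$ truth values at the representatives. The parts are reactivity sets by Lemma 4.2(1). On each part, $O_L$ is continuous wherever $\iota$ is, because every position merges with a representative within a finite prefix.

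**Remark 4.13.** This section uses only that $\mathcal X$ is metrizable. So Theorem 4.10 also holds for words carrying time stamps, data values, or a nesting structure that the modalities may inspect, with "reactivity set" in place of "reactivity property".

## 5 A Gap Theorem

We now ask how badly normalization can fail. The answer depends on a weakening of Definition 4.1. A map is *$\sigma$-continuous* if its domain is a countable union of sets on each of which the restriction of the map is continuous.

### 5.1 Clocks

A clock restricts a formula to the positions at which another formula holds [8]. The operators of LTL can be clocked within LTL. We give the same ability to the other modalities.

**Definition 5.1.** The *clocked version* $O^@$ of $O$ has an additional first argument $c\in\mathbb B^\omega$. If $c$ has infinitely many ones, at positions $t_0<t_1<\cdots$, then
$$O^@(c,x)[t_j]=O(x[t_0]\,x[t_1]\cdots)[j].$$
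In all other cases the output bit is $0$. We write $\mathrm{LTL}^@[\mathcal M]$ for $\mathrm{LTL}[\{O^@:O\in\mathcal M\}]$.

The modality $O$ remains available as $O^@(\mathbf{tt},\dots)$.

**Lemma 5.2.** For all formulas $\varphi,\chi$ of $\mathrm{LTL}^@[\mathcal M]$ there is a formula $\varphi^\chi$ of $\mathrm{LTL}^@[\mathcal M]$ with the following property. If $\chi$ holds in $w$ exactly at the infinitely many positions $t_0<t_1<\cdots$, then $\varphi^\chi$ holds at $t_j$ in $w$ iff $\varphi$ holds at $j$ in $w[t_0]\,w[t_1]\cdots$.

*Proof.* Leave $\mathbf{tt}$ and atomic propositions unchanged, commute with the Boolean connectives, and put
$$\begin{aligned}
(\mathbf X\varphi)^\chi&=\mathbf X\big(\neg\chi\ \mathbf U\ (\chi\wedge\varphi^\chi)\big),\\
(\varphi\,\mathbf U\,\psi)^\chi&=(\chi\to\varphi^\chi)\ \mathbf U\ (\chi\wedge\psi^\chi),\\
O^@(\psi,\varphi_1,\dots,\varphi_k)^\chi&=O^@(\chi\wedge\psi^\chi,\varphi_1^\chi,\dots,\varphi_k^\chi).
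\end{aligned}$$
The property follows by structural induction. ∎

### 5.2 Climbing one level

Fix a modality $O$ that is not $\sigma$-continuous. Let $\varphi$ be a formula with propositions $\Lambda$, which we rename to be distinct from $a_1,\dots,a_k,b,e,p,q$. We use the scripts of Section 4.2 with labels in $2^\Lambda$, and define
$$\varphi^+=\mathbf{GF}\,\mathit{hit}\ \wedge\ \big(\neg\mathit{hit}\ \mathbf U\ (\mathit{hit}\wedge\varphi^{\mathit{hit}})\big).$$
Suppose that infinitely many guesses of a script $g$ match $O(x)$, and let $\lambda\in(2^\Lambda)^\omega$ be the sequence of their labels. Then $(x,g)\models\varphi^+$ iff $\lambda\models\varphi$.

We show that $\varphi^+$ lies at least one Borel level above $\varphi$. First we find an input $x$ for which promises never have to concern the true output.

**Lemma 5.3.** Let $C_0,C_1,\dots\subseteq\mathcal X\times\Gamma^\omega$ be closed. There is an $x\in\mathcal X$ such that every nonempty set $P(\sigma,s,C_i)_x$ contains a tuple whose components all differ from $O(x)$ at infinitely many positions.

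*Proof.* Suppose that $x$ fails for $P=P(\sigma,s,C_i)$. Then the nonempty compact set $P_x$ is covered by the countably many closed sets
$$E_{j,N}=\{Z:\text{the }j\text{-th component of }Z\text{ agrees with }O(x)\text{ at all positions}\ge N\}.$$
By the Baire category theorem, there are $j$, $N$, and a clopen set $U$ of tuples with $\emptyset\ne P_x\cap U\subseteq E_{j,N}$. Let $u$ be the prefix of $O(x)$ of length $N$.

There are countably many choices for the data $(\sigma,s,i,j,N,U,u)$. Fix one, and let $Y$ be the set of all $x$ for which it is valid. For $t<N$, the bit $O(x)[t]$ is constant on $Y$. For $t\ge N$ and $x\in Y$, we have $O(x)[t]=c$ iff some tuple of $P_x\cap U$ has bit $c$ at position $t$ of its $j$-th component. For both values of $c$ this is a closed condition on $x$. So $O|_Y$ is continuous. Since $O$ is not $\sigma$-continuous, the sets $Y$ do not cover $\mathcal X$. ∎

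**Proposition 5.4.** Let $n\ge1$. If $\mathcal L(\varphi^+)\in\boldsymbol\Sigma^0_{n+1}$, then $\mathcal L(\varphi)\in\boldsymbol\Sigma^0_n$.

*Proof.* For closed sets $C_0,C_1,\dots$, define $J(x,g)\in\mathbb B^\omega$ by $J(x,g)[i]=1$ iff $(x,g)\in C_i$. Every $\boldsymbol\Sigma^0_{n+1}$ set has the form $J^{-1}(B)$, for suitable sets $C_i$ and some $B\in\boldsymbol\Sigma^0_n$. For $n=1$, write the set as $\bigcup_iC_i$ and take $B=\mathbb B^\omega\setminus\{0^\omega\}$. The induction step takes complements and a countable union, and merges countably many lists of closed sets into one.

Represent $\mathcal L(\varphi^+)$ in this way. Choose $x$ by Lemma 5.3, and let $y=O(x)$.

Given $\lambda\in(2^\Lambda)^\omega$, we construct finite scripts $\sigma_i$ and tuples $Z_i$ such that every component of $Z_i$ differs from $y$ infinitely often. Start with $\sigma_0$ and $Z_0$ empty. At stage $i$, let $s$ be the length of $(Z_i,y)$, and consider two cases.

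- *Case 1: $(x,(Z_i,y))\notin P(\sigma_i,s,C_i)$.* By Lemma 4.5(3), choose a $(Z_i,y)$-extension $\sigma'$ of $\sigma_i$ such that $(x,g)\notin C_i$ for all $g$ with prefix $\sigma'$. Put $Z_{i+1}=Z_i$.
- *Case 2: $(x,(Z_i,y))\in P(\sigma_i,s,C_i)$.* By the choice of $x$, there is a tuple $W\in P(\sigma_i,s,C_i)_x$ whose components all differ from $y$ infinitely often. Put $\sigma'=\sigma_i$ and $Z_{i+1}=(Z_i,W)$.

In both cases, obtain $\sigma_{i+1}$ by appending to $\sigma'$ a guess with label $\lambda[i]$ that matches $y$ and no component of $Z_{i+1}$. It suffices to spell out $y$ on a long enough interval. We make all choices by a fixed rule, so that $\sigma_i$ and $Z_i$ depend only on the first $i$ letters of $\lambda$.

Let $g_\lambda$ be the limit of the $\sigma_i$. Its guesses that match $y$ are exactly those appended at the ends of the stages. So $(x,g_\lambda)\models\varphi^+$ iff $\lambda\models\varphi$.

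If Case 1 applies at stage $i$, then $(x,g_\lambda)\notin C_i$. If Case 2 applies, then all later scripts are $W$-extensions of $\sigma_i$, and so $(x,g_\lambda)\in C_i$ by Lemma 4.5(2). Hence bit $i$ of $J(x,g_\lambda)$ depends only on the first $i$ letters of $\lambda$. Therefore $\mathcal L(\varphi)$ is the preimage of $B$ under the continuous map $\lambda\mapsto J(x,g_\lambda)$. ∎

### 5.3 The Gap Theorem

The *graph* of $O$ is the set of pairs $(x,O(x))$. It is the property defined by $\mathbf G(p\leftrightarrow O(a_1,\dots,a_k))$.

**Theorem 5.5 (Gap Theorem).** Let $\mathcal M$ be a set of modalities.

1. If some $O\in\mathcal M$ is not $\sigma$-continuous, then $\mathrm{LTL}^@[\mathcal M]$ is unbounded.
2. If $n\ge3$ and every $O\in\mathcal M$ is $\sigma$-continuous with graph in $\boldsymbol\Sigma^0_n$, then all formulas of $\mathrm{LTL}^@[\mathcal M]$ define $\boldsymbol\Delta^0_n$ sets.

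*Proof.* (1) The formula $\varphi_1=\mathbf Ga$ does not define an open set. Put $\varphi_{n+1}=\varphi_n^+$. By Proposition 5.4 and induction, $\mathcal L(\varphi_n)\notin\boldsymbol\Sigma^0_n$.

(2) Call a map *decomposable* if its domain is a countable union of $\boldsymbol\Sigma^0_n$ sets on each of which its restriction is continuous. Preimages of $\boldsymbol\Sigma^0_n$ sets under such maps are $\boldsymbol\Sigma^0_n$. It follows that decomposable maps are closed under composition and pairing. Contextual maps are decomposable because $n\ge3$.

Let $O\in\mathcal M$. By Kuratowski's extension theorem [15, Theorem 3.8], a continuous map from a subset of $\mathcal X$ into $\mathbb B^\omega$ extends to a continuous map on a $G_\delta$ set. So there are continuous maps $h_i\colon D_i\to\mathbb B^\omega$ on $G_\delta$ sets $D_i$ such that the sets $\{x\in D_i:O(x)=h_i(x)\}$ cover $\mathcal X$. Each of them is a continuous preimage of the graph within $D_i$, and so belongs to $\boldsymbol\Sigma^0_n$. Thus $O$ is decomposable.

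Further, $O^@(c,x)=\varepsilon(c,O(\kappa(c,x)))$. Here $\kappa$ extracts the letters at the ones of $c$, and $\varepsilon$ places a word at these positions and fills the others with zeros. If $c$ has finitely many ones, both return a fixed all-zero word. Both maps are contextual, so $O^@$ is decomposable. Hence every $[\![\varphi]\!]$ is decomposable, and $\mathcal L(\varphi)$ and its complement are $\boldsymbol\Sigma^0_n$. ∎

Say that $O$ has *class* $n$ if every set $\{x:O(x)[t]=1\}$ is $\boldsymbol\Delta^0_n$. Its graph is then $\boldsymbol\Pi^0_n$, and so $\boldsymbol\Sigma^0_{n+1}$. Modalities given by safety or guarantee properties have class 2.

**Corollary 5.6.** Let all modalities of $\mathcal M$ have class $n\ge2$. Then $\mathrm{LTL}^@[\mathcal M]$ either defines only $\boldsymbol\Delta^0_{n+1}$ sets or is unbounded. In particular, a clocked logic of safety and guarantee modalities either stays within $\boldsymbol\Delta^0_3$ or is unbounded.

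The first step of the climb needs no clocks.

**Corollary 5.7.** $\mathrm{LTL}[\mathcal M]$ defines only $\boldsymbol\Delta^0_3$ sets iff $\mathcal L(\mathit{test}_O)\in\boldsymbol\Delta^0_3$ for every $O\in\mathcal M$.

*Proof.* One direction is trivial. Assume $\mathcal L(\mathit{test}_O)\in\boldsymbol\Delta^0_3$. Simultaneously substitute $\mathbf{tt}$ for $m$ and $b\wedge m$ for $b$, and negate. This shows that $\mathbf{GF}(\mathit{hit}\wedge m)$, which is equivalent to $(\mathbf{GF}m)^+$, defines a $\boldsymbol\Sigma^0_3$ set. Since $\mathcal L(\mathbf{GF}m)\notin\boldsymbol\Sigma^0_2$, Proposition 5.4 implies that $O$ is $\sigma$-continuous. Equation (1) holds for every modality and shows that the graph of $O$ is $\boldsymbol\Delta^0_3$. Apply Theorem 5.5(2). ∎

**Example 5.8.** The guarantee modality $\mathbf{More}$ of Example 2.2 defines its own clocked version, namely
$$\chi\wedge\mathbf{GF}\chi\wedge\mathbf{More}(\chi\wedge\varphi,\chi\wedge\psi).$$
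Consider a counter that goes up at $a$ and down at $\neg a$. The formula $\mathbf{GF}(a\wedge\mathbf X\neg\mathbf{More}(\neg a,a))$ says that the counter tends to $+\infty$. The set of sequences in $\mathbb N^\omega$ that tend to infinity is $\boldsymbol\Pi^0_3$-complete [15, Section 23.A]. It reduces continuously to this property: for each number of the sequence, go up once and then move the counter straight to that number. So $\mathrm{LTL}[\{\mathbf{More}\}]$ leaves $\boldsymbol\Delta^0_3$, and by Corollary 5.6 it is unbounded.

## 6 A Dichotomy for First-Order Logic

LTL has the expressive power of first-order logic over $(\mathbb N,<)$ [11], so another way to extend it is to add relations between positions. For a set $\mathcal N$ of relations on $\mathbb N$, let $\mathrm{FO}[<,\mathcal N]$ be first-order logic with $<$, the relations of $\mathcal N$, and a unary predicate for every atomic proposition. Here the gap is as wide as possible, and clocks are not needed.

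Let $R$ be a relation on $\mathbb N$. A *split* divides its argument places into two nonempty groups, and we then write $R(\bar a,\bar b)$. For a set $K$ of tuples $\bar b$, define $\bar a\approx_K\bar a'$ if there is an $N$ such that $R(\bar a,\bar b)\Leftrightarrow R(\bar a',\bar b)$ for all $\bar b\in K$ whose entries are all at least $N$. We omit $K$ when it contains all tuples.

**Definition 6.1.** $R$ is *tame* if, for every split, $\approx$ has finitely many classes.

The order, equality, and all unary predicates are tame. So are the finite-degree predicates studied in [5], in which each number occurs in finitely many tuples; an example is $y=2x$. Addition is not tame.

### 6.1 Tame predicates

**Proposition 6.2.** If all relations of $\mathcal N$ are tame, then $\mathrm{FO}[<,\mathcal N]$ is normalizable.

*Proof.* We use a locality argument in the style of Gaifman [12]. Fix a sentence, and let $\mathcal R$ contain $<$, $=$, and its numerical predicates. For every $R\in\mathcal R$, every split, and every class of $\approx$, choose a representative $\bar a^*$ and add $R(\bar a^*,\cdot)$ to $\mathcal R$. Fixing arguments preserves tameness and lowers the arity. So iterating this step leaves $\mathcal R$ finite.

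Choose $0=n_0<n_1<\cdots$ such that, for all $R\in\mathcal R$ and all splits,
$$R(\bar a,\bar b)\iff R(\bar a^*,\bar b)\tag{2}$$
whenever the entries of $\bar a$ are below $n_j$, those of $\bar b$ are at least $n_{j+1}$, and $\bar a^*$ represents $\bar a$. This is possible because each $j$ involves finitely many tuples $\bar a$. Call $[n_j,n_{j+1})$ the $j$-th *zone*, and let $\zeta(x)$ be the number of the zone of $x$.

A condition on a word and a tuple of numbers is *finitary* if, for each fixed tuple, it depends on finitely many letters of the word. We use two kinds of conditions.

- A *local formula* is a finitary condition on a nonempty tuple of variables that fails whenever two of their zone numbers differ by more than some constant.
- A *zone formula* has the form $\psi(\zeta(x_1),\dots,\zeta(x_k))$, where $\psi$ is first-order over $(\mathbb N,<)$ with finitary unary predicates.

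*Claim.* Every subformula of the sentence is equivalent to a Boolean combination of local formulas and zone formulas in its free variables.

Atomic propositions are local. For $R(\bar x)$ with $R\in\mathcal R$ we use induction on the arity. Zone formulas distinguish the orderings of the zone numbers of $\bar x$, and detect whether consecutive ones differ by at least 2. If there is no such jump, then $R(\bar x)$ restricted to this case is local. Otherwise, split $\bar x$ at the lowest jump into a lower part $\bar x'$ and an upper part $\bar x''$. By (2), $R(\bar x)$ is then equivalent to
$$\bigvee_{\bar a^*}\big(\bar x'\approx\bar a^*\ \wedge\ R(\bar a^*,\bar x'')\big).$$
The first conjunct is local once we add that $\bar x'$ has no jump. The induction hypothesis covers the second.

Boolean connectives are immediate. It remains to treat $\exists y\,\theta(\bar x,y)$. Using disjunctive normal form, we may assume that $\theta$ is a conjunction of one zone formula and of possibly negated local formulas, with constants at most $D$. Conjuncts without $y$ can be moved out of the quantifier. We divide the range of $y$ into finitely many cases.

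*Case 1: $|\zeta(y)-\zeta(x_i)|>D$ for all $i$.* Local formulas containing $y$ and another variable are false. The conjuncts containing only $y$ form a finitary condition. The predicate "zone $j$ contains a position satisfying this condition" is finitary too. With it we can replace $\exists y$ by a quantifier over zone numbers, and we obtain a zone formula.

*Case 2: $\zeta(y)=\zeta(x_i)+\delta$, for given $i$ and $|\delta|\le D$.* The zone formula can be rewritten without $y$. Distinguish, by zone formulas, the set $S$ of variables of $\bar x$ that lie within $2D$ zones of $x_i$. Local formulas containing $y$ and a variable of $\bar x$ outside $S$ are false. The quantifier ranges over one finite zone. So, together with the remaining conjuncts, it yields a finitary condition on $S$, which is local once we add the bound defining $S$. This proves the claim.

By the claim, the sentence is equivalent to a first-order sentence over $(\mathbb N,<)$ with finitely many finitary unary predicates. The truth values of these predicates form a word that depends continuously on the input. So the sentence defines a continuous preimage of an LTL property [11], which is a reactivity property. ∎

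### 6.2 All other predicates

**Proposition 6.3.** If $R$ is not tame, then $\mathrm{FO}[<,\{R\}]$ is unbounded and its satisfiability problem is undecidable.

*Proof.* Fix a split for which $\approx$ has infinitely many classes. Call a set of tuples *large* if, for every $N$, it contains a tuple whose entries are all at least $N$.

Let $K_0$ be the set of all tuples $\bar b$. Suppose that $\approx_{K_j}$ has infinitely many classes. Outside at most two of these classes, $R(\bar a,\cdot)$ divides $K_j$ into two large parts. Choose such a tuple $\bar a_j$. The relation $\approx_{K_j}$ is the intersection of the relations for the two parts. So one part, $K_{j+1}$, again has infinitely many classes. Let $B_j$ be the other part, and let $c_j$ be the truth value of $R(\bar a_j,\cdot)$ on $K_{j+1}$. Every $B_j$ is large, and
$$\text{for }\bar b\in B_j,\text{ the least }i\text{ such that }R(\bar a_i,\bar b)\text{ does not have the value }c_i\text{ is }j.\tag{3}$$
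Property (3) survives passing to a subsequence. So we may assume that each coordinate of $\bar a_0,\bar a_1,\dots$ is constant or strictly increasing.

We encode an arbitrary simple undirected graph on $\mathbb N$ as a word. The word is cut into consecutive finite intervals, called *slots*. For $t=0,1,\dots$ in turn:

- Choose $j_t$, larger than all earlier indices, such that the non-constant entries of $\bar a_{j_t}$ lie beyond all slots created so far. Create a *vertex slot* containing these entries.
- For each neighbor $t'<t$ of $t$, choose a tuple of $B_{j_{t'}}$ beyond all slots created so far. Create an *edge slot* containing it.

Finitely many propositions mark the beginning and kind of each slot, the entries of its tuple, the bit $c_{j_t}$ of a vertex slot, and the constant coordinates.

The upper endpoint of an edge is the nearest vertex slot to the left of its edge slot. By (3), the lower endpoint is the first vertex slot whose tuple $\bar a$ and bit $c$ are such that $R(\bar a,\bar b)$ does not have the value $c$, where $\bar b$ is the tuple of the edge slot. Both descriptions are first-order. So fixed formulas $\mathit{vertex}(x)$ and $\mathit{edge}(x,y)$, the latter symmetric and irreflexive, define every graph on $\mathbb N$ in a suitable word, with the vertices in their natural order.

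A sentence about graphs therefore has an infinite model iff its translation is satisfiable together with the statement that there are infinitely many vertices. The existence of an infinite model is a classical undecidable problem (see [7]).

Finally, fix $n$ and encode the tree $\mathbb N^{\le n}$, numbered so that parents precede children. Its root and child relation are definable. With one more proposition $m$, consider the sentence with $n$ alternating quantifiers

> there is a child $x_1$ of the root such that for every child $x_2$ of $x_1$ … $m(x_n)$ holds.

Every $\boldsymbol\Sigma^0_n$ subset of $\mathbb B^\omega$ has the form $\{z:\exists i_1\forall i_2\cdots\ z\in D_{i_1\dots i_n}\}$ with clopen sets $D_{i_1\dots i_n}$. Placing $m$ at the leaf $i_1\dots i_n$ iff $z\in D_{i_1\dots i_n}$ is a continuous reduction of this set to the sentence. So the sentence is $\boldsymbol\Sigma^0_n$-hard. As $n$ was arbitrary, the logic is unbounded. ∎

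### 6.3 The Dichotomy Theorem

Propositions 6.2 and 6.3 together give the third result.

**Theorem 6.4 (Dichotomy Theorem).** $\mathrm{FO}[<,\mathcal N]$ is normalizable iff all relations of $\mathcal N$ are tame. Otherwise it is unbounded and undecidable. In particular, if $\mathrm{FO}[<,\mathcal N]$ has a decidable satisfiability problem, or if all its properties lie in one finite Borel level, then all its properties are reactivity properties.

## 7 Conclusion

We have characterized the extensions of LTL that satisfy the Normalization Theorem. The two ingredients of the proof of Esparza, Rubio, and Sickert, finitely many contexts and a stabilization index, are necessary as well as sufficient for arbitrary modalities, and a single formula detects them. For clocked logics, $\sigma$-continuity decides whether nesting raises the Borel level without bound. For first-order logic with numerical predicates there is nothing between reactivity and an infinite hierarchy.

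Two questions remain open. The first is when the past properties of the normal form can be written in the given logic, extended only by the standard past operators. The second is whether decidability limits the Borel complexity of clocked temporal logics with safety and guarantee modalities, as it does for first-order logic.
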